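\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\pf}[1]{\par\noindent{\bf Proof of #1.} }
\newcommand{\QED}{{\bf Q.E.D.}\par\medskip}
\begin{document}
\title{\bf NUMERICALLY TRIVIAL FIBRATIONS ON ARBITRARY COMPLEX MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Tsuji's numerically trivial fibration exists for every closed positive $(1,1)$-current on every complex manifold. No K\"ahler or compactness assumption is needed. The fibration contracts every numerically trivial subvariety through a very general point whose deformations are bounded. Boundedness is automatic on compact surfaces and for curves on compact pluriclosed manifolds, and we show that it cannot be omitted in any dimension $\geq 3$.

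We also construct the nef reduction on all compact complex manifolds, and a fibration for currents of any bidegree. MSC 32J25, 32J18, 32U40.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $(L,h)$ be a singular hermitian line bundle with positive curvature current on a projective manifold $X$. To study such a bundle one would like to divide $X$ by the directions in which the curvature degenerates. Tsuji \cite[Theorem 1.1, Remark 1.2]{Ts} introduced intersection numbers $(L,h)\cdot C$ and stated that there is a unique rational fibration $f:X\dashrightarrow Y$ with the following properties:
\begin{itemize}
\item[(a)] $f$ is almost holomorphic;
\item[(b)] the very general fibers are numerically trivial;
\item[(c)] $\dim Y$ is minimal;
\item[(c$'$)] $(L,h)\cdot C>0$ for every horizontal curve $C$ through a very general point.
\end{itemize}
Bauer et al.\ \cite{B+} proved the analogue for nef classes and showed that (a) fails for singular metrics. Eckl \cite{E1} proved the theorem without (a), for a variant of the intersection number and with pluripolar exceptional sets. Lehmann \cite{L} showed that positive parts of pseudoeffective divisor classes descend along such fibrations. All of this concerns projective varieties.

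On a general complex manifold two basic facts are lost. Components of the cycle space need not be compact. And a nonzero closed positive current may be exact, so the vanishing of a current on a subvariety is no longer a topological condition. We show that the fibration exists nevertheless, and we determine what becomes of (a) and (c$'$).

Manifolds are connected and second countable, and a {\em subvariety} is a compact irreducible analytic subset. A meromorphic map $f:X\dashrightarrow Y$ of manifolds is a {\em fibration} if, for some smooth proper modification $\mu:X'\to X$, the map $g=f\circ\mu$ is holomorphic, proper and surjective with connected fibers. We call $(\mu,g)$ a {\em model} of $f$. The fibers of $f$ are the sets $F_y=\mu(g^{-1}(y))$, and $I(f)$ is the indeterminacy locus.

An analytic subset of the Barlet space $\Cc_d(X)$ of compact $d$-cycles is {\em proper over $X$} if its members meeting any given compact subset of $X$ form a compact set. A subvariety is {\em bounded} if it lies on an irreducible component of $\Cc_d(X)$ which is proper over $X$. For compact $X$ this means that the volume is bounded on that component. Numerical triviality is defined in Definition 2.1; for curves it is the vanishing of Tsuji's intersection number.

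\begin{theorem}[Fibration theorem]
Let $T$ be a closed positive $(1,1)$-current on a complex manifold $X$, with Siu decomposition $T=R+\sum a_i[D_i]$. There is a fibration $f:X\dashrightarrow Y$, unique up to bimeromorphic equivalence, such that
\begin{enumerate}
\item every very general fiber on which $T$ is well defined is numerically trivial;
\item $f$ factors through every fibration with property 1. In particular $\dim Y$ is minimal.
\end{enumerate}
Moreover,
\begin{enumerate}\setcounter{enumi}{2}
\item $R=f^*S$ on a Zariski open subset of $X$, for a closed positive current $S$ on $Y$;
\item a very general fiber $F$ satisfies $F\cap I(f)=\{x\in F\mid \nu(R,x)>0\}$;
\item for very general $x\in X$, every bounded numerically trivial subvariety through $x$ is contained in the fiber through $x$.
\end{enumerate}
\end{theorem}
Property 4 replaces (a): the map $f$ is almost holomorphic exactly when $R$ has zero Lelong numbers along a very general fiber. Property 5 gives (c$'$) in the following cases.

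\begin{corollary}
For subvarieties of dimension $d$, the word ``bounded'' may be omitted from property 5 if $X$ is one of the following:
\begin{enumerate}
\item a compact manifold with a hermitian metric $\omega$ such that $dd^c\omega^d=0$, or an unramified covering of one;
\item a K\"ahler manifold with a continuous plurisubharmonic exhaustion;
\item a compact manifold in Fujiki's class.
\end{enumerate}
In particular {\rm (c$'$)} holds on compact pluriclosed manifolds, hence on all compact surfaces.
\end{corollary}

One would like to have (c$'$) on all compact manifolds. This is false as soon as the dimension exceeds two.

\begin{theorem}
For every $n\geq3$ there are a compact complex $n$-fold $X$ and a line bundle on $X$ with a $C^\infty$ semipositive metric with the following properties. The fibration of Theorem 1.1 is the identity, but every point of a Zariski open subset lies on a numerically trivial smooth rational curve.
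\end{theorem}

The main new ingredient of Theorem 1.1 is the following rigidity theorem.

\begin{theorem}
Let $\pi:M\to B$ be a proper holomorphic submersion with connected fibers, and let $\Theta$ be a closed positive $(1,1)$-current on $M$. If the Bott--Chern class of $\Theta$ vanishes on one fiber, then $\Theta=\pi^*S$ for a closed positive current $S$ on $B$.
\end{theorem}
If $M$ is K\"ahler, this holds because the mass of $\Theta$ on the fibers is constant. In general we use positivity to kill a sequence of obstruction classes, in the spirit of Ueda's theory \cite{U}.

As in \cite{Ts}, the fibration then comes from a family of maximal dimension. The quotient construction is a variant of Campana's \cite{C1,C2} and of its generic form in \cite[Section 1]{E2}. On projective manifolds, the fact that null directions of a $(1,1)$-current pass to such a quotient also appears in \cite[Corollary 2.1]{CP}. Section 6 treats nef classes and currents of higher bidegree.

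A {\em Zariski open} set is the complement of a proper analytic subset. ``General'' means in a Zariski open set, and ``very general'' means in a countable intersection of such sets. All modifications are proper, and we use resolution of singularities freely.

\section{Intersection theory for closed positive currents}
\subsection{Closed positive currents}

Our reference for currents is \cite{D2}. We put $dd^c=\frac{i}{\pi}\partial\bar\partial$. Let $T$ be a closed positive $(1,1)$-current on $X$, locally $T=dd^c\varphi$. Given a holomorphic map $e:V\to X$, we say that $T$ is {\em well defined} on $V$ if $\varphi\circ e\not\equiv-\infty$. Then $e^*T=dd^c(\varphi\circ e)$.

By Siu's theorem, $E_+(T)=\{x\mid\nu(T,x)>0\}$ is a countable union of proper analytic subsets. Also $T=T_{\rm res}+\sum a_i[D_i]$, where the {\em residual part} $T_{\rm res}$ is closed, positive, and has no mass on proper analytic subsets. Lelong numbers and this decomposition are compatible with pull-back by submersions.

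We write $\{T\}\in H^{1,1}_{BC}(X,\mathbf R)$ for the Bott--Chern class, and use two standard facts.
\begin{itemize}
\item[(F1)] On a compact $d$-fold $V$ every hermitian metric is conformal to a metric $\gamma$ with $dd^c\gamma^{d-1}=0$ \cite{G}. The mass $\int_VT\wedge\gamma^{d-1}$ depends only on $\{T\}$. So a closed positive $(1,1)$-current with zero class is zero.
\item[(F2)] If closed positive $(1,1)$-currents $T_j$ converge weakly to $T$ and $V$ is compact, then $e^*\{T_j\}\to e^*\{T\}$. Indeed, local potentials can be chosen to converge in $L^1_{\rm loc}$. Their pluriharmonic differences then converge in $C^\infty$, and so do the smooth representatives built by a partition of unity.
\end{itemize}

A closed current $\Theta$ of any degree is {\em basic} for a submersion $\pi$ if $\iota_v\Theta=0$ for all local vertical vector fields $v$. By Cartan's formula this means that $\Theta$ is locally a pull-back. If the fibers are connected, it means that $\Theta=\pi^*S$ for a unique closed current $S$ on the image of $\pi$, which is positive if $\Theta$ is.

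By the Cauchy--Schwarz inequality, a closed positive $(1,1)$-current is basic if and only if its diagonal coefficients in the fiber directions vanish. By Fubini's theorem this holds if and only if its restriction to almost every fiber is zero.

\begin{lemma}
Let $\pi:M\to B$ be a proper surjective holomorphic map of manifolds with connected fibers, and let $B_0$ be its set of regular values. If a closed positive $(1,1)$-current $\Theta$ on $M$ is basic over $B_0$, then $\Theta=\pi^*S$ over $B_0$ for a closed positive current $S$ on all of $B$.
\end{lemma}
\pf{Lemma 2.1} Write $\Theta=\pi^*S_0$ over $B_0$. Let $d$ be the fiber dimension and $k=\dim B$, and fix hermitian metrics $\omega$ and $\omega_B$. By Lelong's inequality, the smooth fibers over a compact set $K\subset B$ have volume at least some $c>0$. Thus
\[
c\int_{K\cap B_0}S_0\wedge\omega_B^{k-1}\leq\int_{\pi^{-1}(K)}\Theta\wedge\pi^*\omega_B^{k-1}\wedge\omega^d<\infty .
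\]
By the Skoda--El Mir theorem, the extension of $S_0$ by zero is closed. \QED

\subsection{Multiplier ideal sheaves and intersection numbers}

Let $\Ii(mT)$ be the sheaf of holomorphic germs $u$ such that $|u|^2\exp(-2m\varphi)$ is locally integrable. It is coherent (Nadel) and trivial outside $E_+(T)$ (Skoda). It satisfies $\Ii((m+m')T)\subset\Ii(mT)\Ii(m'T)$ \cite{DEL}. If $u_1,\dots,u_r$ are local generators, Demailly's approximation theorem \cite[Section 3]{D1} gives
\[
\varphi\leq\frac1m\log\sum|u_j|+O(1).
\]

Let $e:V\to X$ be a holomorphic map from a manifold on which $T$ is well defined. Let $A_m(V)$ be the divisorial part of the zero scheme of $\Ii(mT)\cdot\Oo_V$. The facts above give $A_{m+m'}\geq A_m+A_{m'}$ and $\frac1m[A_m]\leq e^*T$. So $A_m/m$ converges, coefficientwise and as a current, to its supremum $A(V)$, a countable sum of prime divisors. We obtain a closed positive current
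\[
T_V:=e^*T-[A(V)].
\]

\begin{definition}
A subvariety $V\subset X$ is numerically trivial if $T$ is well defined on a resolution $\tilde V$ of $V$ and $T_{\tilde V}=0$. For a curve $C$, the intersection number $T\cdot C$ is the mass of $T_{\tilde C}$.
\end{definition}

\begin{remark}\rm
For $T=\Theta_h/2\pi$, the Riemann--Roch theorem gives $T\cdot C=\lim m^{-1}h^0(\tilde C,mL-A_m)$. This is Tsuji's number \cite[Definition 2.9, Remark 2.4]{Ts}. Eckl subtracts the whole atomic part of $T|_{\tilde C}$ instead, and his number can be smaller on special curves \cite[Section 2.5]{E1}. Property 5 refers to Tsuji's number. By Proposition 3.2 below, both conventions single out the same fibrations.
\end{remark}

\begin{definition}
A covering family of $X$ is a pair of proper surjective holomorphic maps of manifolds $\pi:M\to B$ and $e:M\to X$, where $\pi$ has connected fibers $M_b$. Its members are the sets $V_b=e(M_b)$. A closed current on $X$ is null along the family if its pull-back by $e$ is basic for $\pi$ on some Zariski open subset of $M$ where $e$ and $\pi$ are submersions.
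\end{definition}
A {\em modification} of the family replaces $M$ and $B$ by smooth modifications such that $\pi$ stays holomorphic. This does not affect nullity. A fibration is regarded as a covering family by means of any model.

\begin{lemma}
\begin{enumerate}
\item If $e:V\to X$ is a modification, then $T_V=(e^*T)_{\rm res}$.
\item If $V$ is compact and $\sigma:V'\to V$ is a smooth modification, then $T_V=0$ if and only if $T_{V'}=0$. So Definition 2.1 does not depend on the resolution.
\item For a covering family and very general $b$, we have $\{T_{M_b}\}=\{T_M\}|_{M_b}$ whenever $T$ is well defined on $M_b$.
\end{enumerate}
\end{lemma}
\pf{Lemma 2.2}
1. Let $G\subset V$ be a prime divisor, $\nu$ the generic Lelong number of $e^*T$ along $G$, and $J$ the Jacobian of $e$. Near a general point of $G=\{w=0\}$ we have $\varphi\circ e\leq\nu\log|w|+O(1)$. For $u\in\Ii(mT)$, the change of variables formula therefore gives
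\[
{\rm ord}_G(u\circ e)+{\rm ord}_GJ-m\nu>-1 .
\]
So the coefficient of $G$ in $A(V)$ is at least $\nu$, hence equal to $\nu$.

2. If $T_{V'}=0$, then $T_V$ vanishes outside a set of codimension two, hence everywhere. Conversely, $A_m(V')\geq\sigma^*A_m(V)$ gives
\[
0\leq T_{V'}\leq\sigma^*\bigl(e^*T-\tfrac1m[A_m(V)]\bigr).
\]
If $T_V=0$, the class of the right side tends to zero by (F2), and (F1) gives $T_{V'}=0$.

3. Write $\Ii(mT)\cdot\Oo_M=\Oo(-A_m(M))\cdot\mathcal J_m$, where the zero set of $\mathcal J_m$ has codimension at least two. For very general $b$ and all $m$, the fiber $M_b$ is smooth, is not contained in $A_m(M)$, and meets that zero set in codimension at least two. Then $A_m(M_b)=A_m(M)|_{M_b}$. Divide by $m$ and apply (F2). \QED

\section{Numerical triviality in families}
\subsection{Proof of Theorem 1.3}

We may assume that the fibers have dimension $d\geq1$. Write $\Theta=\theta+dd^c\varphi$ with $\theta$ smooth and $\varphi$ quasi-plurisubharmonic. Fix a hermitian metric $\omega$ on $M$.

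The Gauduchon metrics $\gamma_b$ conformal to $\omega|_{M_b}$ can be chosen to depend smoothly on $b$. Indeed, the conformal factors span the one-dimensional kernels of a smooth family of elliptic operators (see \cite{P}). We shall also use the standard estimate
\begin{equation}
dd^c\psi\geq-\varepsilon\omega\ \mbox{ on }M_b\quad\Longrightarrow\quad\|\psi-\langle\psi\rangle\|_{L^1(M_b)}\leq C\varepsilon,
\end{equation}
where $\langle\psi\rangle$ is the mean value. It follows from the sub-mean value inequality in finitely many product charts, so $C$ is locally uniform in $b$.

\medskip\noindent{\bf Step 1. Reduction to a disk.}
Consider the smooth function
\[
\delta(b)=\int_{M_b}\theta\wedge\gamma_b^{d-1}.
\]
For almost every $b$, the current $\Theta$ is well defined on $M_b$ and $\delta(b)$ is the mass of $\Theta|_{M_b}$. So $\delta\geq0$, and by Section 2.1 it suffices to prove $\delta\equiv0$.

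We claim that $\delta(b)=0$ if and only if $\{\Theta\}|_{M_b}=0$. One direction is clear. Suppose $\delta(b)=0$, and take $b_j\to b$ such that $\Theta$ is well defined on $M_{b_j}$. Identify the nearby fibers by a $C^\infty$ trivialization. By (1), the functions $\varphi|_{M_{b_j}}$ minus their mean values have a subsequence converging to a distribution $\psi$. The operators $dd^c$ of the fibers converge smoothly, and the masses $\delta(b_j)$ tend to zero. Hence $\theta+dd^c\psi=0$ on $M_b$, as claimed.

It remains to show that the closed nonempty set $\{\delta=0\}$ is open. Suppose this is known when $B$ is a disk. In a coordinate ball centered at a zero of $\delta$, the current $\Theta$ is well defined over almost every line through the center. Then $\delta$ vanishes on those lines, and by continuity on the ball.

So let $B$ be a disk with coordinate $t$, and let $\{\Theta\}|_{M_0}=0$. Subtracting a multiple of $[M_0]=dd^c\log|t|$, we may assume that $\Theta$ has no mass on $M_0$.

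\medskip\noindent{\bf Step 2. The obstruction classes.}
Changing $\varphi$ by a smooth function, we arrange that $\theta|_{M_0}=0$. Since $M$ deformation retracts onto $M_0$, we have $\theta=d\xi$ for a real $1$-form $\xi$ with $\xi|_{M_0}=0$. Its $(0,1)$-part $\alpha$ satisfies
\[
\bar\partial\alpha=0,\qquad\theta=\partial\alpha+\overline{\partial\alpha},\qquad\alpha|_{M_0}=0 .
\]
Changing $\alpha$ by a $\bar\partial$-exact form changes $\theta$ by $dd^c$ of a smooth real function, which can be absorbed in $\varphi$.

Let $H$ be the stalk of $R^1\pi_*\Oo_M$ at $0$. By Grauert's theorem it is a finitely generated $\CC\{t\}$-module, and the sequence
\begin{equation}
H\stackrel{t}{\longrightarrow}H\longrightarrow H^1(M_0,\Oo_{M_0})
\end{equation}
is exact. So $[\alpha]\in tH$. We shall prove that $[\alpha]\in t^kH$ for all $k$. Krull's theorem then gives $[\alpha]=0$. Thus $\theta$ is $dd^c$-exact near $M_0$, and $\delta$ vanishes near $0$.

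Suppose $[\alpha]\in t^kH$ with $k\geq1$. After shrinking the disk we may assume $\alpha=t^k\beta$ with $\bar\partial\beta=0$. By (2) and Serre duality, $[\alpha]\in t^{k+1}H$ will follow from
\begin{equation}
\int_{M_0}\beta\wedge\eta=0\quad\mbox{for every $\bar\partial$-closed $(d,d-1)$-form $\eta$ on $M_0$}.
\end{equation}
Extend $\eta$ to a smooth $(d,d-1)$-form on $M$. Choose a smooth complex valued function $\chi$ with compact support in the unit disk such that $\int t^{k-1}\chi\,dt\wedge d\bar t=1$. We estimate in two ways the integral
\[
I_r=\int_M\chi(t/r)\,\Theta\wedge d\bar t\wedge\eta\qquad(r\to0).
\]

\medskip\noindent{\bf Step 3. An upper bound from positivity.}
We have $\theta|_{M_t}=2\,{\rm Re}(t^k\partial\beta)|_{M_t}$, so $\delta(t)={\rm Re}(t^k\lambda(t))$ with $\lambda$ smooth. Expand $\lambda$ to order $k-1$. The resulting monomials $t^{k+a}\bar t^{\,b}$ have $b<k$, so their integrals over disks centered at $0$ vanish. The remainder is $O(|t|^{2k})$. Therefore
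\[
\int_{|t|<r}\delta(t)\,i\,dt\wedge d\bar t=O(r^{2k+2}).
\]
Cover $M_0$ by finitely many charts $(t,z_1,\dots,z_d)$. By Fubini's theorem, the coefficients $\Theta_{z_j\bar z_j}$ have mass $O(r^{2k+2})$ on $\{|t|<r\}$. The total mass of $\Theta$ on this set tends to zero, since $M_0$ carries no mass.

Only the coefficients $\Theta_{t\bar z_j}$ and $\Theta_{z_i\bar z_j}$ occur in $\Theta\wedge d\bar t$. So the Cauchy--Schwarz inequality gives
\begin{equation}
I_r=o(r^{k+1}).
\end{equation}

\medskip\noindent{\bf Step 4. The leading term.}
Since $\theta\wedge d\bar t=kt^{k-1}dt\wedge\beta\wedge d\bar t+O(|t|^k)$, the contribution of $\theta$ to $I_r$ is
\begin{equation}
-k\,r^{k+1}\int_{M_0}\beta\wedge\eta+O(r^{k+2}).
\end{equation}
The contribution of $dd^c\varphi$ is $\int_M\varphi\,\Xi_r$, where $\Xi_r=dd^c(\chi(t/r)\,d\bar t\wedge\eta)$. Up to a constant factor, $\Xi_r$ equals
\[
-\frac1r\,\frac{\partial\chi}{\partial t}(t/r)\,dt\wedge d\bar t\wedge\bar\partial\eta+\chi(t/r)\,d\bar t\wedge\partial\bar\partial\eta .
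\]
The form $dt\wedge d\bar t\wedge\bar\partial\eta$ vanishes along $M_0$, so it is $O(|t|)$. Hence $\Xi_r$ is bounded independently of $r$.

The form $d\bar t\wedge\eta$ restricts to zero on every fiber, and $\pi_*$ commutes with $dd^c$. So $\pi_*\Xi_r=0$, and we may subtract from $\varphi$ its mean value $u(t)$ over $M_t$. On $M_t$ we have $dd^c\varphi\geq-C|t|^k\omega$. By (1),
\[
\Bigl|\int_M\varphi\,\Xi_r\Bigr|\leq C\int_{|t|<r}\|\varphi-u(t)\|_{L^1(M_t)}\,i\,dt\wedge d\bar t=O(r^{k+2}).
\]
Together with (4) and (5) this proves (3), and with it Theorem 1.3. \QED

\subsection{Characterization of numerically trivial fibrations}

Let $T$ be as in Theorem 1.1, so that $R=T_{\rm res}$.

\begin{proposition}
For each covering family there is a countable union $N$ of proper analytic subsets of $B$ with the following property. If $T_{M_b}$ is defined and zero for one $b\notin N$, then $R$ is null along the family.
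\end{proposition}
\pf{Proposition 3.1} Let $N$ contain the critical values of $\pi$ and the exceptional set of Lemma 2.2(3). Then $\{T_M\}|_{M_b}=0$. By Theorem 1.3, $T_M$ is basic over the regular values. Where $e$ is a submersion, $e^*R$ is the residual part of $T_M$, so $0\leq e^*R\leq T_M$. Hence $e^*R$ is basic on a Zariski open set. \QED

\begin{proposition}
Let $h:X\dashrightarrow Z$ be a fibration with model $(\mu,g)$, and put $X'_z=g^{-1}(z)$. The following are equivalent:
\begin{enumerate}
\item $R$ is null along $h$;
\item every very general fiber on which $T$ is well defined is numerically trivial;
\item the set of $z$ for which $\mu^*T|_{X'_z}$ is defined and is a countable sum of divisors is not of measure zero.
\end{enumerate}
They imply that $R'=(\mu^*T)_{\rm res}$ is basic over the regular values of $g$.
\end{proposition}
\pf{Proposition 3.2} Assume 1. The current $R'$ equals $\mu^*R$ on a Zariski open set and has no mass on proper analytic subsets. So it is basic over the regular values, and its class vanishes on the fibers over them. By Lemma 2.2(1), $R'=T_{X'}$. For general $z$, the manifold $X'_z$ is a resolution of the fiber of $h$. Now Lemma 2.2(3) and (F1) give 2.

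Since $T$ is well defined on almost every fiber, 2 implies 3.

Assume 3, and let $\psi$ denote local potentials of $R'$. The zero set $Z_m$ of $\Ii(mR')$ has codimension at least two. For almost every $z$ and all $m$, the set $Z_m\cap X'_z$ has codimension at least two in $X'_z$, and by Fubini's theorem $\exp(-2m\psi)$ is locally integrable on $X'_z\setminus Z_m$. For such $z$, the current $R'|_{X'_z}$ has no mass on divisors. It is dominated by $\mu^*T|_{X'_z}$, so by 3 it vanishes for some regular value $z$. Theorem 1.3 gives 1. \QED

\section{The fibration theorem}

We use two facts on cycle spaces \cite[Chapter 4]{BM}.
\begin{itemize}
\item {\em Bishop's criterion.} A closed subset of $\Cc_d(X)$ is compact if and only if its members have bounded volume and lie in a fixed compact set. In particular $\Cc_d(X)$ has countably many irreducible components.
\item {\em Geometric flattening.} Let $d$ be the dimension of the general member of a covering family. After a modification of the family there is a holomorphic map $c:B\to\Cc_d(X)$ with $c(b)=[V_b]$ for general $b$.
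\end{itemize}

\subsection{Maximal families}

Let $(M,B,\pi,e)$ and $(M',B',\pi',e')$ be covering families. Let $W$ be a resolution of an irreducible component of $M\times_XM'$ which dominates $X$. Over the common regular values of $e$ and $e'$ the two projections of the fiber product are submersions, so $W$ dominates $M$ and $M'$. Let $B''$ be a resolution of the Stein factorization of $W\to B$. Modifying $W$, we assume that $W\to B''$ is holomorphic.

Since the general fiber of $\pi'$ is smooth and connected, $W\times_{B'}M'$ has a unique component dominating $W$. Let $M''$ be a resolution of it. It has proper surjections $p:M''\to M$ and $p_1,p_2:M''\to M'$, where $p$ and $p_1$ factor through $W$, and
\[
e\circ p=e'\circ p_1,\qquad \pi'\circ p_1=\pi'\circ p_2 .
\]
The maps $\pi'':M''\to W\to B''$ and $e''=e'\circ p_2$ form a covering family. We call it a {\em composite} of the two families.

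Let $w\in W$ be general, with images $b,b',b''$. Then
\begin{equation}
V_b\cup V'_{b'}\subset V''_{b''}.
\end{equation}
Indeed, the component above contains $\{w\}\times M'_{b'}$, which gives $V'_{b'}\subset V''_{b''}$. It also contains the graph of $W\to M'$, so $V''_{b''}$ contains the image of the fiber $W_{b''}$ in $X$. Since $W\to M$ is a submersion at $w$ and $B''\to B$ is \'etale at $b''$, this fiber maps onto $M_b$. This gives $V_b\subset V''_{b''}$.

Call a collection $\Aa$ of covering families {\em stable} if it contains the family of points $M=B=X$ and is closed under modifications and composites.

\begin{lemma}
For a stable collection $\Aa$ there is a fibration $f$ such that
\begin{enumerate}
\item the general member of every family in $\Aa$ lies in a fiber of $f$;
\item the general member of some family in $\Aa$ is a fiber of $f$.
\end{enumerate}
\end{lemma}
\pf{Lemma 4.1} Choose a family $(M,B,\pi,e)$ in $\Aa$ whose general member has the largest possible dimension $d$. Modify it so that $c:B\to\Cc_d(X)$ is holomorphic. Compose it with any family in $\Aa$, using any $W$. The general $V''_{b''}$ is irreducible of dimension at most $d$, so (6) gives
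\begin{equation}
V'_{b'}\subset V_b\quad\mbox{for general }w\in W.
\end{equation}
Apply this first to two copies of the chosen family. It shows that $c(\pi(m))=c(\pi(m'))$ on every component of $M\times_XM$ dominating $X$. So $c\circ\pi$ is constant on $e^{-1}(x)$ for every regular value $x$ of $e$.

By continuity, $V_b$ lies in the support of $c(b)$ for all $b$. Since $e$ is proper, it follows that $c$ is proper. Hence $Y_1=c(B)$ and $\Gamma=(e,c\circ\pi)(M)\subset X\times Y_1$ are irreducible analytic sets, and $\Gamma$ is proper over both factors. We have just seen that $\Gamma\to X$ is generically injective, so $\Gamma$ is the graph of a meromorphic map. Its fiber over $c(b)$ is $V_b$ for general $b$.

Resolving $Y_1$, we get a fibration $f$ satisfying 2. Assertion 1 follows from (7). \QED

\begin{proposition}
Let $\Theta$ be a closed current of any degree on $X$. There is a fibration $f$ along which $\Theta$ is null, such that the general member of every covering family along which $\Theta$ is null lies in a fiber of $f$. It factors through every fibration along which $\Theta$ is null, and is unique up to bimeromorphic equivalence.
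\end{proposition}
\pf{Proposition 4.1} Let $\Aa$ consist of the families along which $\Theta$ is null. For two of them, write $e^*\Theta=\pi^*S$ and $e'^*\Theta=\pi'^*S'$ on Zariski open sets. On a Zariski open subset of a composite,
\begin{equation}
e''^*\Theta=p_2^*\pi'^*S'=p_1^*\pi'^*S'=p_1^*e'^*\Theta=p^*e^*\Theta=p^*\pi^*S .
\end{equation}
So $\Aa$ is stable. Let $f$ be given by Lemma 4.1, and take a family as in assertion 2 of that lemma.

On a Zariski open set $U\subset M$, the current $e^*\Theta$ is basic, $f$ is a submersion on $e(U)$, and $de$ maps $\ker d\pi$ onto $\ker df$. Every $f$-vertical vector field $v$ lifts locally to a $\pi$-vertical field $\tilde v$ on $U$, and $e^*(\iota_v\Theta)=\iota_{\tilde v}e^*\Theta=0$. So $\Theta$ is basic on $e(U)$, which contains a Zariski open set. Thus $\Theta$ is null along $f$.

If $\Theta$ is null along $h:X\dashrightarrow Z$, then $f$ is constant on the general fiber of $h$. The image of $(h,f)$ in $Z\times Y$ is then the graph of a meromorphic map $Z\dashrightarrow Y$. This gives the factorization, and uniqueness follows. \QED

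\subsection{Proof of Theorem 1.1}

Let $f$ be the fibration which Proposition 4.1 attaches to $R$. Properties 1 and 2 and uniqueness follow from Proposition 3.2.

\medskip\noindent{\bf Property 3.} Put $I=I(f)$. Choose a model $(\mu,g)$ such that $\mu$ is an isomorphism over $X\setminus I$ and $\mu^{-1}(I)$ is a divisor. Let $Y_0$ be the set of regular values of $g$. By Proposition 3.2 and Lemma 2.1, $R'=g^*S$ over $Y_0$, with $S$ closed and positive on $Y$. So $R=f^*S$ on $\{x\notin I\mid f(x)\in Y_0\}$, where $f$ is a submersion.

\medskip\noindent{\bf Property 4.} If $y\in Y_0\setminus E_+(S)$ and $x\in F_y\setminus I$, then $\nu(R,x)=\nu(S,y)=0$. This gives one inclusion.

For the other, let $\Gamma\subset X\times Y$ be the graph of $f$. A very general $y$ lies under only those irreducible components $Q$ of $\Gamma\cap(I\times Y)$ which dominate $Y$. Such a $Q$ is the image of a component $G$ of $\mu^{-1}(I)$, and it suffices to prove $\mu(G)\subset E_+(R)$. The fibers of $\Gamma$ over points of $I$ are connected and of positive dimension, so
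\begin{equation}
\dim Q>\dim\mu(G).
\end{equation}

Suppose $\mu(G)\not\subset E_+(R)$. Then every $\Ii(mR)$ is trivial at a general point of $\mu(G)$. By Lemma 2.2(1), $\mu^*R$ has no mass on $G$, so $\mu^*R-R'$ is carried by the other components of $\mu^{-1}(I)$. Hence $\mu^*R=g^*S$ near a general point of $G$. There a local potential of $g^*S$ is constant on the fibers of $\mu$, and it is not identically $-\infty$ on $G$ because $g(G)=Y$.

Let $\tilde G\to B$ be a holomorphic map of manifolds which is a model of the Stein factorization of the map from a resolution of $G$ to $\mu(G)$. We have shown that the pull-back of $S$ to $\tilde G$ is basic over $B$ on a Zariski open set.

Let $M$ be a resolution of the component of $\tilde G\times_YX'$ dominating $\tilde G$. The maps $M\to\tilde G\to B$ and $M\to X'\to X$ form a covering family along which $R$ is null. By Proposition 4.1 its general member lies in a fiber of $f$, so $g$ is constant on the general fiber of $\tilde G\to B$. Then $\dim Q\leq\dim B=\dim\mu(G)$, which contradicts (9).

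\medskip\noindent{\bf Property 5.} Let $\Sigma\subset\Cc_d(X)$ be an irreducible analytic subset which is proper over $X$. We prove the following claim by induction on $\dim\Sigma$: the numerically trivial subvarieties in $\Sigma$ which lie in no fiber of $f$ are contained in a countable union $N_\Sigma$ of proper analytic subsets of $X$.

Let $B$ be a resolution of $\Sigma$. Resolve those components of the incidence set in $\Sigma\times X$ which dominate $\Sigma$, so as to obtain proper holomorphic maps $\pi:M\to B$ and $e:M\to X$. For $s$ in a Zariski open subset $\Sigma_0$ of $\Sigma$, the map $\pi$ is a submersion along $M_s$, and $M_s$ is a resolution of the support of $s$. There are three cases.
\begin{itemize}
\item The fibers over $\Sigma_0$ are disconnected. Then $\Sigma_0$ contains no subvariety.
\item $e(M)\neq X$. Then all members of $\Sigma_0$ lie in the proper analytic subset $e(M)$.
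\item $(\pi,e)$ is a covering family. If $R$ is null along it, its general member lies in a fiber. Otherwise, by Proposition 3.1, a very general member is not numerically trivial.
\end{itemize}
In each case the remaining cycles lie in countably many irreducible proper analytic subsets of $\Sigma$, to which the induction hypothesis applies. This proves the claim.

Take $x$ outside $I$ and outside the sets $N_\Sigma$, where $\Sigma$ runs over the countably many components of the spaces $\Cc_d(X)$ which are proper over $X$. A bounded numerically trivial subvariety through $x$ lies in a fiber, and $F_{f(x)}$ is the only fiber through $x$. \QED

\pf{Corollary 1.1} Let $\Sigma$ be an irreducible component of $\Cc_d(X)$ containing a subvariety $V$. We show that it is proper over $X$. In case 3 it is compact by \cite{F}.

In the other cases, note first that all members of $\Sigma$ have connected support. Indeed, cycles near $[V]$ are irreducible. So the general member is irreducible, as in the proof of property 5, and limits of connected compact sets are connected.

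In case 2 the volume is constant on $\Sigma$, and the exhaustion is constant on each member. So Bishop's criterion applies.

In case 1 the connected components of the space of $d$-cycles of the compact manifold are compact \cite[Proposition 2.0.3]{Ba}. Taking direct images, we see that on a covering the members of $\Sigma$ have bounded volume for the pulled back metric, which is complete. By Lelong's inequality and connectedness they have bounded diameter. Bishop's criterion applies again.

Finally, on a compact surface a Gauduchon metric is pluriclosed. \QED

\section{Unbounded numerically trivial curves}

We prove Theorem 1.2. Compact quotients of domains in $(\PP^1)^3$ are known from \cite{Gu}, and noncompact components of cycle spaces are a classical phenomenon (see \cite{I}). We need an example which also carries a suitable semipositive bundle.

For $z\in(\PP^1)^3$ let $\rho(z)\in[-\infty,\infty]$ be the middle one of the three numbers $\log_2|z_j|$. Put $\Omega=\rho^{-1}(\mathbf R)$. This is the set of points with at most one coordinate $0$ and at most one coordinate $\infty$, and $\rho:\Omega\to\mathbf R$ is continuous and proper. Fix $\zeta$ with $|\zeta|=1$ which is not a root of unity, and let
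\[
\phi(z_1,z_2,z_3)=(2\zeta z_1,\,2z_2,\,2z_3).
\]
Since $\rho\circ\phi=\rho+1$, the quotient $X=\Omega/\langle\phi\rangle$ is a compact complex threefold.

The map $q=z_1/z_2:\Omega\to\PP^1$ is holomorphic, and $q\circ\phi=\zeta q$. Rotation by $\zeta$ lifts to an isometry of $\Oo(1)$ with the Fubini--Study metric. So $q^*\Oo(1)$ descends to a hermitian line bundle on $X$, whose curvature form $T$ is induced by $q^*\omega_{FS}$. As $T$ is smooth, a subvariety is numerically trivial exactly when $q$ is constant on the irreducible components of its preimage in $\Omega$.

For $a,b\in\CC^*$, the curve $\{a\}\times\{b\}\times\PP^1$ embeds in $X$ as a numerically trivial curve $C_{a,b}$. These curves cover the Zariski open set where $z_1,z_2\in\CC^*$.

Conversely, let $V$ be a numerically trivial subvariety of positive dimension which meets this set. Let $\hat V$ be an irreducible component of its preimage. Then $q=c\in\CC^*$ on $\hat V$, and $q=\zeta^jc$ on $\phi^j(\hat V)$. So these translates are pairwise disjoint, and $\hat V\to V$ is a homeomorphism. Thus $\hat V$ is a compact subvariety of $q^{-1}(c)\simeq\CC^*\times\PP^1$, and $V$ is one of the curves $C_{a,b}$.

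If the fibration of Theorem 1.1 were not bimeromorphic, its general fibers would therefore be the curves $C_{a,b}$ for a dense set of $(a,b)$. By geometric flattening, their areas for a hermitian metric on $X$ would be bounded.

Lift the metric to $\Omega$. By Lelong's inequality and $\phi$-invariance there is $\varepsilon>0$ such that every compact curve meeting $\rho^{-1}(j)$, $j\in\mathbf Z$, has area at least $\varepsilon$ in $\{|\rho-j|<1/2\}$. On $\{a\}\times\{b\}\times\PP^1$, the function $\rho$ takes all values between $\log_2|a|$ and $\log_2|b|$. Hence
\[
{\rm area}(C_{a,b})\geq\varepsilon\bigl(\,\bigl|\log_2|a/b|\bigr|-1\bigr),
\]
which is unbounded. This contradiction proves Theorem 1.2 for $n=3$.

For $n>3$, take $X\times\PP^{n-3}$ with the form $T+\omega_{FS}$. Numerically trivial subvarieties lie in the slices $X\times\{{\rm pt}\}$, and the same argument applies. \QED

\begin{remark}\rm
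The curves $C_{a,b}$ are the fibers of a proper map on a Zariski open set, which does not extend meromorphically. From dimension four on, even such maps do not restore (c$'$). Divide $\Omega\times\PP^1$ by $(z,w)\mapsto(\phi(z),\zeta w)$, and let $T$ be the Fubini--Study form in $w$. The general coordinate lines in the three $z$-directions are numerically trivial. A holomorphic map on a Zariski open set which contracts them depends only on $w$ and is invariant under $w\mapsto\zeta w$. So it is constant, although $T\neq0$.
\end{remark}

\section{Two counterparts of the fibration theorem}
\subsection{Nef classes}

A class $\alpha\in H^{1,1}_{BC}(X,\mathbf R)$ on a compact hermitian manifold $(X,\omega)$ is nef if it has smooth representatives $\geq-\varepsilon\omega$ for all $\varepsilon>0$. Pull-backs of nef classes to compact manifolds are nef, and nef classes contain closed positive currents \cite[Section 6]{D1}. We say that $\alpha$ vanishes on a subvariety if its pull-back to a resolution is zero. The following theorem extends the nef reduction of \cite{B+}.

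\begin{theorem}
Let $\alpha$ be a nef class on a compact complex manifold $X$. There is a fibration $f:X\dashrightarrow Y$, unique up to bimeromorphic equivalence, such that
\begin{enumerate}
\item $f$ is almost holomorphic;
\item $\mu^*\alpha=g^*\beta$ for some model $(\mu,g)$ and some class $\beta$ on $Y$;
\item $f$ factors through every fibration on whose general fibers $\alpha$ vanishes;
\item every bounded subvariety through a very general point on which $\alpha$ vanishes lies in a fiber.
\end{enumerate}
\end{theorem}
The example of Section 5 shows that ``bounded'' is needed here too. The next lemma is an analogue, for nef classes on compact complex manifolds, of the descent theorems of \cite{L}.

\begin{lemma}
If $e^*\alpha$ vanishes on the fiber $M_b$ of a covering family over one regular value $b$, then after a modification of the family $e^*\alpha=\pi^*\beta$ for a class $\beta$ on $B$.
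\end{lemma}
\pf{Lemma 6.1} By Theorem 1.3, $e^*\alpha$ vanishes on the general fiber, so the hypothesis survives modifications. By Hironaka's flattening theorem \cite{H}, we may assume that $\pi$ and $e$ factor through a modification $\sigma:M\to N$, where $N$ is normal and $N\to B$ is equidimensional.

Take a closed positive current $\Theta\in e^*\alpha$. Theorem 1.3 and Lemma 2.1 give $S$ on $B$ such that $\Theta-\pi^*S$ is supported over the critical values. By the support theorem this difference is a real divisor $D$. Thus
\[
e^*\alpha=\pi^*\beta+\{D\},\qquad\pi({\rm Supp}\,D)\neq B .
\]
Changing $\beta$ by classes of divisors, we arrange the following for every prime divisor $P\subset B$: the largest coefficient in $D$ of a prime divisor mapping onto $P$ is zero.

Suppose that one of these coefficients is negative. The fiber over a general point of $P$ is connected, so it has an irreducible component $K$ which meets ${\rm Supp}\,D$ without lying in it. On a resolution of $K$, the nef class $e^*\alpha$ is then minus the class of a nonzero effective divisor. This contradicts (F1).

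Hence $\pi({\rm Supp}\,D)$ has codimension at least two in $B$, and so has $\sigma({\rm Supp}\,D)$ in $N$. The class $\{D\}=e^*\alpha-\pi^*\beta$ is trivial over small open subsets of $N$, so there $[D]=dd^cu$. The functions $\pm u$ are plurisubharmonic on $N$ outside a set of codimension two. Since $N$ is normal, they are locally bounded above \cite{GR}. So $u$ is locally bounded and $D=0$. \QED

\pf{Theorem 6.1} Let $\Aa$ consist of the covering families for which $e^*\alpha$ is a pull-back from $B$. It is stable, by the computation (8) applied to classes. Let $f$ be given by Lemma 4.1.

A resolution of a general fiber of $f$ is the image of a compact manifold on which the pull-back of $\alpha$ is zero. Pulling back a closed positive current in the class and using (F1), we see that $\alpha$ vanishes on this fiber. Lemma 6.1 now gives 2, after a modification of $Y$.

Lemmas 6.1 and 4.1 give 3 and uniqueness. Assertion 4 follows by the induction used for property 5 in Section 4.2, with Lemma 6.1 in place of Proposition 3.1.

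For 1, take a model satisfying 2 on which $\mu^{-1}(I(f))$ is a divisor. Suppose that a component $Q$ of $\Gamma\cap(I(f)\times Y)$ dominates $Y$, and form $G$, $\tilde G\to B$ and $M$ as in the proof of property 4. On $\tilde G$ the pull-back of $\beta$ equals that of $\alpha$, which comes from $B$. So the family $M\to B$ belongs to $\Aa$, and we contradict (9) as before. Hence the general fiber misses $I(f)$. \QED

\subsection{Currents of higher bidegree}

Let $T$ be a closed positive $(p,p)$-current, $p\geq1$, on a complex manifold $X$. Call a fibration $h:X\dashrightarrow Z$ {\em $T$-trivial} if
\[
T\wedge h^*\omega_Z^{\,l}=0,\qquad l=\max(\dim Z-p+1,\,0),
\]
on a Zariski open set, where $\omega_Z$ is a hermitian metric. For $p=1$ and $T=T_{\rm res}$, this is equivalent to the conditions of Proposition 3.2.

\begin{theorem}
There is a $T$-trivial fibration $f$, unique up to bimeromorphic equivalence, which factors through all others. On a Zariski open set $U$ we have $T=f^*S$, with $S$ closed and positive on $f(U)$.
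\end{theorem}
\pf{Theorem 6.2} By Proposition 4.1 it suffices to show that $h$ is $T$-trivial if and only if $T$ is null along $h$. Nullity implies triviality, because $p+l>\dim Z$.

Conversely, let $h$ be $T$-trivial. The case $l=0$ is clear. Otherwise write $T$ as a measurable positive form $\tau$ times its trace measure, and work at a point where $h$ is a submersion and $\tau\wedge h^*\omega_Z^l=0$. Expanding $\omega_Z^l$ in an arbitrary orthonormal coframe and using positivity, we see that $\tau$ restricts to zero on $dh^{-1}(\Lambda)$ for every $(p-1)$-plane $\Lambda$. So $\tau$ vanishes on every $p$-plane containing a nonzero vertical vector $v$.

Regard $\tau$ as a hermitian form $H$ on $p$-vectors. For a decomposable $(p-1)$-vector $\xi$, the form $(w,w')\mapsto H(w\wedge\xi,w'\wedge\xi)$ is semipositive and vanishes at $(v,v)$. Hence $H(v\wedge\xi,w\wedge\xi)=0$ for all $w$. Polarizing in each factor of $\xi$ gives $H(v\wedge\xi,w\wedge\xi')=0$ for all $\xi$, $\xi'$ and $w$. This says that $\iota_v\tau=0$. Since $T$ is real, it is basic. \QED

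\end{document}
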